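# Uniqueness of Hagen–Poiseuille flow beyond the energy limit, uniformly in the Navier friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wu proved that Hagen–Poiseuille flow is the only steady Navier–Stokes flow of moderate growth in the unit circular pipe, for every friction coefficient $0<\alpha\le\infty$, if the flux satisfies $|\Phi|\le 2\pi\sqrt{40/7}\approx15$. We prove this for $|\Phi|\le\Phi_*+\delta$, where $\delta>0$ is independent of $\alpha$ and $\Phi_*$ is the energy-stability limit of no-slip pipe flow. We also prove $120<\Phi_*<131$; the known numerical value is $128.0$. The proof shows that slip never lowers the energy limit, and that steady uniqueness always persists strictly beyond that limit.

## 1. Introduction

Let $B$ be the unit disk, $\mathcal D=B\times\mathbb R$ and $\mathcal D_N=B\times(-N,N)$, with cylindrical coordinates $(r,\theta,z)$. A subscript $h$ denotes horizontal components, and $\mathbb S$ is the symmetric gradient. We consider
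$$
-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0,\qquad \int_Bu_z=\Phi,
$$
with $u\cdot n=0$ and $2(\mathbb Su\,n)_{\tan}+\alpha u_{\tan}=0$ on $\partial\mathcal D$. The value $\alpha=\infty$ means $u=0$ on the wall. The Hagen–Poiseuille flow is $Pe_z$, where
$$
P=2\gamma(1+2\ell-r^2),\qquad \ell=\frac1\alpha,\qquad \gamma=\frac{\Phi}{\pi(1+4\ell)}.
$$

A field is *admissible* if it lies in every $H^1(\mathcal D_N)$, is divergence free, has zero flux, and is tangent to the wall (zero there if $\alpha=\infty$). A *test field* is an admissible field with bounded support. Put
$$
E_\alpha(v,\varphi)=2\int_{\mathcal D}\mathbb Sv:\mathbb S\varphi+\alpha\int_{\partial\mathcal D}v\cdot\varphi,\qquad
M(v,\varphi)=-2\int_{\mathcal D}r(v_r\varphi_z+v_z\varphi_r).
$$
Terms with the factor $\alpha$ are omitted if $\alpha=\infty$. We write $M(v)=M(v,v)$, and similarly for other forms.

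A *weak solution* is a field $u$ such that $u-Pe_z$ is admissible and $E_\alpha(u,\varphi)+\int(u\cdot\nabla u)\cdot\varphi=0$ for all test fields. We say that *uniqueness holds* at $(\alpha,\Phi)$ if $Pe_z$ is the only weak solution with
$$
\|\nabla u\|_{L^2(\mathcal D_N)}=o(N^{3/2}).\tag{1.1}
$$
This is the class used in [8, 9]. Define the *energy limit* $\Phi_E(\alpha)$ by
$$
\lambda_\alpha=\sup\frac{|M(v)|}{E_\alpha(v)},\qquad \Phi_E(\alpha)=\frac{\pi(1+4\ell)}{\lambda_\alpha},
$$
where the supremum is over nonzero admissible $v\in H^1(\mathcal D)$. It is the largest flux for which the Reynolds–Orr form $E_\alpha+\gamma M$ is nonnegative. Set $\lambda_*=\lambda_\infty$ and $\Phi_*=\Phi_E(\infty)$.

### Previous results

Small-flux uniqueness goes back to Ladyzhenskaya and Solonnikov [7]. Uniformly in $\alpha$, Li, Liu and Zhou [8] proved uniqueness for $|\Phi|\le\pi/16$. The best previous uniform bound is $2\pi\sqrt{40/7}\approx15.02$, due to Li and Wu [9], who also obtained the range $|\Phi|<\sqrt2\pi^2(1+4\ell)$. These thresholds are all lower bounds for $\Phi_E(\alpha)$.

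For no slip, Joseph and Carmi [6] found numerically that $2\Phi_*/\pi\approx81.49$, that is, $\Phi_*\approx128.0$; see also [3]. Průša [10] studied the effect of slip on the stability of pipe flow. The energy limit has been passed for some two-dimensional periodic flows by computer-constructed Lyapunov functions [1, 4]. For arbitrary flux and no slip, Sha, Wang and Xie [11] proved uniqueness among bounded axisymmetric flows with $u_z\ge0$. We assume no symmetry, periodicity or sign condition.

### New results

**Theorem 1.** There is $\delta>0$ such that uniqueness holds for every $0<\alpha\le\infty$ and every $|\Phi|\le\Phi_*+\delta$. Moreover $120<\Phi_*<131$. In particular, uniqueness holds for all $0<\alpha\le\infty$ when $|\Phi|\le120$.

This follows from the next two theorems.

**Theorem 2 (no slip is the worst case).** We have $0.0241<\lambda_*<\pi/120$ and
$$
\lambda_\alpha^2\le(1+8\ell)\lambda_*^2+(2\ell/21)^2.\tag{1.2}
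$$
Since $2/21<4\lambda_*$, it follows that $\Phi_E(\alpha)>\Phi_*$ for every finite $\alpha$. Also $\liminf_{\alpha\to0}\Phi_E(\alpha)\ge42\pi>131$.

**Theorem 3 (beyond the energy limit).** Uniqueness holds on an open subset of $(0,\infty]\times\mathbb R$ containing $\{(\alpha,\Phi):|\Phi|\le\Phi_E(\alpha)\}$.

*Proof of Theorem 1.* The bounds on $\Phi_*$ follow from Theorem 2. Suppose uniqueness fails at $(\alpha_j,\Phi_j)$ with $|\Phi_j|\le\Phi_*+1/j$. By Theorem 3, $\Phi_E(\alpha_j)<|\Phi_j|$, so by Theorem 2 the $\alpha_j$ stay away from $0$. A subsequence then converges in $(0,\infty]\times\mathbb R$ to a point with $|\Phi|\le\Phi_*\le\Phi_E(\alpha)$. This contradicts Theorem 3. ∎

The number $\delta$ comes from compactness and is not explicit. The numerical value $128.0$ is not used. The decimal inequalities below involve only elementary arithmetic.

## 2. Preliminaries

A rigid motion vanishing on the wall is zero. Hence Korn's inequality on $\Omega_n=B\times(n,n+1)$ gives
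$$
\|v\|^2_{H^1(\Omega_n)}\le C\big(\|\mathbb Sv\|^2_{L^2(\Omega_n)}+\|v\|^2_{L^2(\partial B\times(n,n+1))}\big).\tag{2.1}
$$
Admissible fields also satisfy $\|v\|_{L^2(B)}\le C\|\nabla_hv\|_{L^2(B)}$ on almost every section. Put $\|v\|_{\rm ul}=\sup_{n\in\mathbb Z}\|v\|_{H^1(\Omega_n)}$.

**Truncation.** For an integer $N\ge1$, let $\eta_N(z)$ equal $1$ for $|z|\le N$, vanish for $|z|\ge N+1$, and be linear in between. Let $\Sigma_N=\Omega_N\cup\Omega_{-N-1}$. For admissible $v$, Bogovskii's theorem [2, Ch. III] gives $\beta_N\in H^1_0(\Sigma_N)$ with
$$\operatorname{div}\beta_N=\eta_N'v_z,\qquad\|\beta_N\|_{H^1}\le C\|v\|_{L^2(\Sigma_N)}.$$
Then $v^N=\eta_Nv-\beta_N$ is a test field. Put $d_N=\|v\|^2_{H^1(\Sigma_N)}$. For bounded $b(r)$ and constant $\epsilon$, integration by parts and Sobolev's inequality give
$$
\Big|\int\big((be_z+\epsilon v)\cdot\nabla v\big)\cdot v^N\Big|\le C\big(\|b\|_\infty d_N+|\epsilon|d_N^{3/2}\big).\tag{2.2}
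$$

**Modes.** For complex fields proportional to $e^{ikz}$, all forms are extended as Hermitian forms, integrated over one section, and divided by $\pi$. Thus $\|w\|^2=\frac1\pi\int_B|w|^2$ and $|w|_\Gamma^2=\frac1\pi\int_{\partial B}|w|^2$. Write $K=k^2$. For admissible $w$ we have $\operatorname{div}_hw_h=-ikw_z$, and an integration by parts gives, as in [9],
$$
2\|\mathbb Sw\|^2=2\|\mathbb S_hw_h\|^2+\|\nabla_hw_z\|^2+K\|w_h\|^2\ge K\|w\|^2\ge\tfrac K2|M(w)|.\tag{2.3}
$$

Let $\lambda_\alpha(m,k)$ be the supremum of $|M|/E_\alpha$ over admissible fields with cylindrical components $w(r)e^{i(m\theta+kz)}$. Truncation gives $\lambda_\alpha(m,k)\le\lambda_\alpha$ for all $m,k$. Plancherel's theorem, conjugation and reflection in $\theta$ then give
$$
\lambda_\alpha=\sup_{m\ge0,\ k>0}\lambda_\alpha(m,k).\tag{2.4}
$$

## 3. Proof of Theorem 3

The first lemma is the argument of [7], made uniform in $\alpha$.

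**Lemma 3.1.** If $\alpha\ge\alpha_0>0$ and $|\Phi|\le\Phi_0$, every weak solution satisfying (1.1) has $\|u\|_{\rm ul}\le C(\alpha_0,\Phi_0)$.

*Proof.* Let $b(r)$ be the multiple of $\min\{1,(1-r)/\sigma\}$ with flux $\Phi$, where $\sigma\le1/2$. Put $v=u-be_z$ and $y_N=\|v\|^2_{H^1(\mathcal D_N)}$.

On the annulus $1-\sigma<r<1$, the $L^2$ norms of $v_r$ and $v_z$ are at most $C\sigma\|v\|_{H^1(B)}$ and $C\sigma^{1/2}\|v\|_{H^1(B)}$ respectively. Therefore
$$\int_B|b'v_rv_z|\le C\Phi_0\sigma^{1/2}\|v\|^2_{H^1(B)}.$$
Test the equation with $v^N$, noting that $b(1)=0$. For $\sigma$ small and fixed, (2.1), (2.2) and Young's inequality give
$$
y_N\le\tfrac A2\big(N+d_N^{3/2}\big),\qquad d_N=y_{N+1}-y_N,\qquad A=A(\alpha_0,\Phi_0).
$$
Suppose $y_N\ge AN$ for some $N\ge A^{3/2}$. Then $d_N\ge(y_N/A)^{2/3}\ge A$, so these inequalities persist for all larger $N$. The increments of $y_N^{1/3}$ are then bounded below by a positive constant. This contradicts $y_N=o(N^3)$. Hence $y_1\le C(\alpha_0,\Phi_0)$, and the same argument applies to every translate of $u$. ∎

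If $u=Pe_z+\epsilon v$ is a weak solution and $\epsilon>0$, then
$$
E_\alpha(v,\varphi)+\int\big(P\partial_zv-4\gamma rv_re_z+\epsilon\,v\cdot\nabla v\big)\cdot\varphi=0\tag{3.1}
$$
for all test fields. We also consider (3.1) with $\epsilon=0$. If $\|v\|_{\rm ul}\le1$, testing with $v^1$ and using (2.1) gives
$$
\|v\|^2_{H^1(\mathcal D_1)}+\alpha\|v\|^2_{L^2(\partial B\times(-1,1))}\le C\|v\|_{L^4(\mathcal D_2)}.\tag{3.2}
$$
Here $C$ depends only on a lower bound for $\alpha$ and upper bounds for $|\Phi|$ and $\epsilon$.

Put $Q=E_\alpha+\gamma M$. We next show that extremals of the energy problem cannot solve (3.1). Comparing the Euler–Lagrange system with the linearized equations is a classical idea in stability theory; see [5].

**Lemma 3.2.** Let $\epsilon\ge0$ and let $v$ be admissible with $\|v\|_{\rm ul}<\infty$. If (3.1) and $Q(v,\varphi)=0$ both hold for all test fields, then $v=0$.

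*Proof. Step 1: $v$ is a finite sum $\sum_kv_k(x_h)e^{ikz}$ with real $k$.*

Let $\mathcal B$ be a bounded right inverse of $\operatorname{div}_h:H^1_0(B)^2\to L^2_0(B)$. Write $v=(a-\mathcal B\partial_zf,f)$ with $f=v_z$, so that $\operatorname{div}_ha=0$. The pair $\xi=(a,f)$ takes values in a fixed closed subspace of $H^1(B)^3$.

Use test fields of the same form and take the Fourier transform in $z$. The equation $Q(v,\cdot)=0$ becomes $L(k)\hat\xi=0$, where $L$ is an operator polynomial representing $Q$ at wavenumber $k$. For real $k$, $L(k)$ is coercive plus compact. By (2.3) it is invertible for large $|k|$. By the analytic Fredholm theorem it is invertible for all but finitely many real $k$.

So the tempered distribution $\hat\xi$ has finite support, and $v$ is an exponential polynomial in $z$. Boundedness excludes positive powers of $z$.

Let a bar denote the mean in $z$. Testing $Q(v,\cdot)=0$ with $v^N/2N$ gives $\overline{E_\alpha}(v)+\gamma\overline M(v)=0$. By (2.1) and Step 1, $v=0$ as soon as $\gamma\overline M(v)=0$. We may thus assume $\gamma\ne0$. Subtracting the two equations for $v$ gives
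$$
\int\big(P\partial_zv+2\gamma r(v_ze_r-v_re_z)+\epsilon\,v\cdot\nabla v\big)\cdot\varphi=0.\tag{3.3}
$$

*Step 2: $\epsilon>0$.* Test (3.3) with $(ge_z)^N/2N$, where $g\in C_c^\infty(B)$ is radial with zero mean. In the limit,
$$\int_Bg\,\big(-2\gamma r\,\overline{v_r}+\epsilon\,\overline{v\cdot\nabla v_z}\big)=0.$$
By approximation in $L^3$, this holds for $g=r^2-\frac12$. The first term integrates to zero, because $\overline{v_h}$ is tangent and divergence free while $rge_r$ is a gradient. The second integrates to $-2\epsilon\int_Br\,\overline{v_rv_z}$. Thus $\overline M(v)=0$.

*Step 3: $\epsilon=0$.* By linearity and symmetry we may suppose that $v$ is a single nonzero mode $(m,k)$. If $k=0$, testing (3.1) with $(v_h,0)$ gives $v_h=0$, and then $v=0$. So let $k\neq0$. By (3.3) there is $q(r)$ with
$$
ikPv_r+2\gamma rv_z+q'=0,\qquad kPv_\theta+\frac mrq=0,\qquad ikPv_z-2\gamma rv_r+ikq=0.\tag{3.4}
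$$
Equation (3.1) is now a regular system of ordinary differential equations with analytic coefficients on $r>0$. So $v$ is analytic up to $r=1$ and satisfies the boundary conditions classically.

Suppose $\alpha=\infty$ and put $y=1-r$. Then $P=4\gamma y+O(y^2)$, and $(v_\theta,v_z)=(a,b)y^n+O(y^{n+1})$ for some $n\ge1$ and $(a,b)\ne0$. The third equation in (3.4) gives $q(1)=0$. Incompressibility and the first equation give, up to $O(y^{n+2})$,
$$
v_r=\frac{i(ma+kb)}{n+1}y^{n+1},\qquad q=\frac{2\gamma b}{n+1}y^{n+1}.
$$
The last two equations now give $2(n+1)ka+mb=0$ and $2(n+1)kb-ma=0$. Hence $a=b=0$, a contradiction.

Suppose $\alpha<\infty$. Then $P\neq0$ on $[0,1]$, so (3.4) and incompressibility form a regular first-order system for $(v_r,q)$ on $(0,1]$. As $v_r(1)=0$, we must have $q(1)\ne0$. At $r=1$, where $P=4\gamma/\alpha$ and $P'=-\alpha P$, we find
$$
v_z=-\frac qP,\qquad v_\theta=\frac mkv_z,\qquad q'=\frac\alpha2q,\qquad v_r'=-ik\Big(1+\frac{m^2}{k^2}\Big)v_z.
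$$
Differentiating the last two equations of (3.4) therefore gives
$$
v_z'=\alpha\Big(1-\frac{m^2}{2k^2}\Big)v_z,\qquad v_\theta'=\Big(\frac{3\alpha}2-1\Big)v_\theta\qquad\text{at }r=1.
$$
The Navier conditions are $v_z'=-\alpha v_z$ and $v_\theta'=(1-\alpha)v_\theta$. They force $|k|=|m|/2\ge1/2$ and $\alpha=4/5$.

On the other hand, taking the inner product of (3.4) with $v$ gives $|k|\int|P||v|^2\le2|\gamma|\int|v|^2$. Since $|P|\ge4|\gamma|/\alpha$, we get $|k|\le\alpha/2=2/5$, a contradiction. ∎

**Lemma 3.3.** If $|\Phi|\le\Phi_E(\alpha)$ and $\epsilon\ge0$, every admissible solution of (3.1) with $\|v\|_{\rm ul}\le1$ vanishes.

*Proof.* Here $Q\ge0$ on admissible $H^1(\mathcal D)$ fields. Testing (3.1) with $v^N$ and using (2.2) gives $Q(v^N)\le Cd_N$. By Cauchy–Schwarz, every test field satisfies
$$
|Q(v,\varphi)|^2\le C\,Q(\varphi)\liminf_{N\to\infty}d_N.\tag{3.5}
$$
In particular, $Q(v,\cdot)$ is bounded for the $H^1(\mathcal D)$ norm. The translates $\varphi(\cdot-ne_z)$ tend weakly to zero, so $Q(v(\cdot+ne_z),\varphi)\to0$ as $|n|\to\infty$.

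Every local weak limit of these translates of $v$ thus satisfies both equations of Lemma 3.2, and is zero. By Rellich's theorem and (3.2), $d_N\to0$. Now (3.5) gives $Q(v,\cdot)=0$, and Lemma 3.2 applies to $v$ itself. ∎

*Proof of Theorem 3.* Suppose that $(\alpha_j,\Phi_j)\to(\alpha,\Phi)$ with $\alpha>0$ and $|\Phi|\le\Phi_E(\alpha)$, and that $u_j\ne P_je_z$ are solutions satisfying (1.1). By Lemma 3.1, the numbers $\epsilon_j=\|u_j-P_je_z\|_{\rm ul}>0$ are bounded. Put $v_j=(u_j-P_je_z)/\epsilon_j$, and translate by integers so that $\|v_j\|_{H^1(\Omega_0)}\ge1/2$.

Along a subsequence, $\epsilon_j\to\epsilon\ge0$, and $v_j\to v$ weakly in $H^1$ and strongly in $L^4$ on each $\mathcal D_N$. By (3.2), $v\ne0$. If $\alpha=\infty$, the translates of (3.2) also show that $v=0$ on the wall. So $v$ is an admissible solution of (3.1), contradicting Lemma 3.3. ∎

## 4. The no-slip eigenvalue problem

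Fix $m\ge0$ and $k>0$. Let $X$ be the space of tangent divergence-free $H^1$ modes $(m,k)$. Let $X^0$ be the subspace vanishing on the wall, and write $E$ for the energy on $X^0$.

For a Hermitian form $T$ and a positive form $A$, let $[T]_A$ be the Hilbert–Schmidt norm of $T$ relative to $A$. By the min–max principle, it does not increase when $A$ increases or the space shrinks. For a linear functional $b$, let $|b|_A$ be its dual norm. Set
$$h=2[M]_E^2\quad\text{on }X^0.$$
The map $(w_r,w_\theta,w_z)(r)\mapsto(-\bar w_r,\bar w_\theta,\bar w_z)(r)$ preserves $X$, $X^0$ and $E_\alpha$, and reverses the sign of $M$. (Bars now denote conjugation.) So the spectrum of $M$ is symmetric on both spaces, and
$$
4\lambda_\infty(m,k)^2\le h.\tag{4.1}
$$

### 4.1. Zernike coordinates

Let $Z_n=r^mP_n^{(0,m)}(2r^2-1)$ be the Zernike polynomials, with the factor $e^{im\theta}$ understood. Put $t_n=m+2n$, $s_n=t_n+1$, and $Y_n=Z_n-Z_{n-1}$ for $n\ge1$. Then $Z_n(1)=1$ and
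$$
\langle Z_n,Z_l\rangle=\frac{\delta_{nl}}{s_n},\qquad
\langle\nabla_hY_n,\nabla_hY_l\rangle=4t_n\delta_{nl},\qquad
rY_n'=t_n(Z_n+Z_{n-1}).
$$
The first identity is the usual orthogonality relation. The others follow from it by integration by parts and comparison of leading coefficients.

For $w\in X^0$ write
$$w_z=f=\sum_{n\ge1}f_nY_n,\qquad w_h=\nabla_h\chi+i\nabla_h^\perp\psi,\qquad\chi'(1)=\psi(1)=0,$$
where $\nabla_h^\perp=(-\partial_2,\partial_1)$. Thus $rw_r=r\chi'+m\psi$. With $f_0=0$, put
$$
F_n=\langle f,Z_n\rangle=\frac{f_n-f_{n+1}}{s_n},\qquad D_n=\langle\Delta_h\chi,Z_n\rangle=-ikF_n,\qquad G_n=\langle\Delta_h\psi,Z_n\rangle.
$$
Green's formula gives $D_0=-2m\chi(1)$, $G_0=2\psi'(1)$ and
$$
\chi=\chi(1)Z_0-\sum_{n\ge1}\frac{D_n-D_{n-1}}{4t_n}Y_n,\qquad
\psi=-\sum_{n\ge1}\frac{G_n-G_{n-1}}{4t_n}Y_n.\tag{4.2}
$$
The condition $w_\theta(1)=0$ is $G_0=D_0$. If $m=0$, then $F_0=f_1=0$, and we always work on this subspace.

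Using $\|\nabla_hw_h\|^2=\|\Delta_h\chi\|^2+\|\Delta_h\psi\|^2$ and (4.2), we obtain
$$
E=A_0(f)+KN(f)+\sum_{n\ge1}s_n|G_n|^2+K\|w_h\|^2,\qquad
M=kJ(f)+m\operatorname{Re}\sum_{n\ge1}G_n\overline{b_n(f)},\tag{4.3}
$$
where
$$
A_0=\sum_{n\ge1}4t_n|f_n|^2,\qquad N=\sum_{n\ge0}N_n|F_n|^2,\qquad J=\sum_{n\ge0}c_n\operatorname{Im}(F_{n+1}\bar F_n),
$$
$$
b_n=\frac{F_n-F_{n-1}}{t_n}-\frac{F_{n+1}-F_n}{t_{n+1}}.
$$
Here $N_0=3s_0$ and $c_0=2+\frac m{m+2}$, while $N_n=2s_n$ and $c_n=2$ for $n\ge1$. For $m\ge1$, (4.2) also gives
$$
\|w_h\|^2\ge\|\nabla_h\chi\|^2\ge K\Big(\frac{|F_0|^2}{2m}+\frac{|F_1-F_0|^2}{4t_1}\Big).\tag{4.4}
$$
Whenever $E\ge A(f)+\sum_{n\ge1}s_n|G_n|^2$ with $A\ge A_0$, formula (4.3) implies
$$
h\le m^2\sum_{n\ge1}\frac{|b_n|_A^2}{s_n}+2K[J]_A^2.\tag{4.5}
$$

### 4.2. Three explicit sums

**(a)** With $t=t_n$, the coefficients of $f_n$ in $b_{n-2},b_{n-1},b_n,b_{n+1}$ are
$$
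\frac1{(t-2)(t-1)},\quad\frac{-3}{(t-2)(t+1)},\quad\frac3{(t-1)(t+2)},\quad\frac{-1}{(t+1)(t+2)}.
$$
In $\sum_l|b_l|^2_{A_0}/s_l$, group the contributions of the pairs $(f_n,b_l)$ by $j=\min(t_n,s_l)$. Each integer $j\ge m+2$ contributes
$$
\frac{5j+7}{2j(j^2-1)^2(j+2)(j+3)}=\sigma(j)-\sigma(j+1),\qquad
\sigma(j)=\frac{2j+1}{4(j-1)^2j^2(j+1)(j+2)}.
$$
So the whole sum is $\sigma(m+2)$, and the variables $f_2,f_3,\dots$ contribute $\sigma(m+3)$.

**(b)** Write $J=\sum_{l>n\ge1}J_{ln}\operatorname{Im}(f_l\bar f_n)$. With $t=t_n$, the nonzero coefficients are
$$
J_{21}=\frac{c_0}{s_0s_1}+\frac2{s_1s_2},\qquad J_{n+1,n}=\frac4{(t-1)(t+3)}\ \ (n\ge2),\qquad J_{n+2,n}=\frac{-2}{(t+1)(t+3)}.
$$
For $n\ge2$, the pairs with smaller index $n$ contribute to $2[J]_{A_0}^2$ the amount
$$
\frac{J_{n+1,n}^2}{16t(t+2)}+\frac{J_{n+2,n}^2}{16t(t+4)}=\tau(t)-\tau(t+2),\qquad \tau(t)=\frac1{8(t-1)^2t(t+1)(t+2)}.
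$$

**(c)** Put $a_n=c_{n-1}F_{n-1}-c_nF_{n+1}$, with $F_{-1}=0$. Then $J(f,g)=\frac1{2i}\sum F_n(f)\overline{a_n(g)}$. For real numbers $x_n$ define
$$
\Upsilon=\sum_n\frac{|a_n|_{A_0}^2}{N_n},\qquad\Upsilon'=\sum_n\frac{|a_n+x_nF_n|^2_{A_0}}{N_n}.
$$
In these and similar sums, $n=0$ is omitted when $m=0$.

**Lemma 4.1.** We have $2K[J]^2_{A_0+KN}\le\Upsilon/8$. Moreover, $\Upsilon<0.01$ for $m=0$ and $\Upsilon<0.006$ for $m\ge3$. For every $m$, the $x_n$ can be chosen so that $\Upsilon'<0.017$.

*Proof.* Take an $N$-orthonormal basis $g_i$ that diagonalizes $A_0$, with eigenvalues $\nu_i$. Bessel's inequality gives $\sum_{i,j}|J(g_i,g_j)|^2/\nu_j\le\Upsilon/4$. The first claim follows, because
$$\frac K{(\nu_i+K)(\nu_j+K)}\le\frac1{4\sqrt{\nu_i\nu_j}}\le\frac18\Big(\frac1{\nu_i}+\frac1{\nu_j}\Big).$$

The functionals $F_{n-1}$ and $F_{n+1}$ are orthogonal for the dual of $A_0$. For $n\ge2$ and $s=s_n$, we have $|F_n|_{A_0}^2=1/(2s(s^2-1))$. So $F_n$ contributes to $\Upsilon$ the amount
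$$
\frac2{(s^2-1)(s^2-4)}\le\rho(s)-\rho(s+2),\qquad\rho(s)=\frac1{3(s-3)(s^2-1)}.
$$
For $m=0$ this gives $\Upsilon\le\frac1{360}+\rho(5)<0.01$. For $m\ge2$, since $c_0<3$,
$$
\Upsilon\le\frac9{8(m+1)^2(m+2)(m+3)}+\frac{\frac3{m+1}+\frac2{m+5}}{2(m+2)(m+3)(m+4)}+\rho(m+5).
$$
The right side decreases in $m$. It is below $0.014$ at $m=2$ and below $0.006$ at $m=3$. So for $m\ne1$ we may take all $x_n=0$.

For $m=1$, take $x_n=0$ for $n\ge2$, and choose $x_0,x_1$ so that
$$a_0+x_0F_0=\tfrac7{12}f_2,\qquad a_1+x_1F_1=-\tfrac12f_1-f_2+\tfrac13f_3.$$
Then
$$
\Upsilon'\le\tfrac{49}{17280}+\tfrac18\big(\tfrac1{48}+\tfrac1{20}+\tfrac1{252}\big)+\tfrac1{360}+\tfrac1{1680}+\rho(8)<0.017.\qquad∎
$$

### 4.3. Bounds for $\lambda_*$

**Lemma 4.2.** If $0<K\le84$, then $h<0.00274$ for every $m\ge0$.

*Proof. Cases $m=0$ and $m\ge3$.* Take $A=A_0+KN$ in (4.5). For $m=0$ we get $h\le\Upsilon/8<0.0013$. For $m\ge3$ the quantity $m^2\sigma(m+2)$ decreases, so $h\le9\sigma(5)+0.006/8<0.0023$.

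In the remaining cases write $K=24\kappa$, with $0<\kappa\le3.5$.

*Case $m=2$.* By (4.4) we may take $A=A_0+(K+K^2/36)|f_1|^2$. Here $J_{21}=47/210$ and $J_{31}=-2/35$. By (a) and (b),
$$
\begin{aligned}
h&\le\frac{\frac4{175}+K\big(\frac1{24}J_{21}^2+\frac1{32}J_{31}^2\big)}{16+K+K^2/36}+4\sigma(5)+K\tau(6)\\
&\le\frac{0.023+0.053\kappa}{16+24\kappa+16\kappa^2}+0.00066+0.00036\kappa.
\end{aligned}
$$
This is below $0.00274$, because for $\kappa\le3.5$
$$
(0.00208-0.00036\kappa)(16+24\kappa+16\kappa^2)-0.023-0.053\kappa\ge0.01-0.009\kappa+0.004\kappa^2>0.
$$

*Case $m=1$.* Take
$$A=A_0+K\big(6|F_0|^2+8|F_1|^2\big)+K^2\big(\tfrac12|F_0|^2+\tfrac1{12}|F_1-F_0|^2\big).$$
It differs from $A_0$ only on $(f_1,f_2)$, where its matrix is
$$
\mathsf A=\begin{pmatrix}12+48\kappa+99\kappa^2&-12\kappa-9\kappa^2\\-12\kappa-9\kappa^2&20+12\kappa+3\kappa^2\end{pmatrix},
$$
with $\det\mathsf A=240+1104\kappa+2448\kappa^2+1116\kappa^3+216\kappa^4$.

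The right side of (4.5) has three parts.

- The terms involving only $f_3,f_4,\dots$ give $\sigma(4)-\frac1{2240}+K\tau(7)=\frac1{13440}+\frac\kappa{6048}$.
- The coefficient $J_{21}=3/8$ gives $KJ_{21}^2/\det\mathsf A=\frac{27}8\kappa/\det\mathsf A$.
- The other terms give $\operatorname{tr}(\mathsf T\mathsf A^{-1})$, where $\mathsf T$ is the matrix of
$$
\tfrac14\big|\tfrac3{10}f_1-\tfrac16f_2\big|^2+\tfrac16\big|\tfrac1{20}f_1-\tfrac3{28}f_2\big|^2+\tfrac18\big|\tfrac1{42}f_2\big|^2+\tfrac K{28}\big|\tfrac1{12}f_1-\tfrac18f_2\big|^2+\tfrac K{36}\big|\tfrac1{24}f_2\big|^2.
$$

Thus $\mathsf T_{11}=\frac{11}{480}+\frac\kappa{168}$, $\mathsf T_{12}=-\frac3{224}-\frac\kappa{112}$ and $\mathsf T_{22}=\frac1{112}+\frac{11\kappa}{756}$. Altogether,
$$
h\le\frac U{\det\mathsf A}+0.000075+0.0002\kappa,\qquad
U=\tfrac{95}{168}+\tfrac{1276}{315}\kappa+\tfrac{12773}{10080}\kappa^2+\tfrac{109}{84}\kappa^3.
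$$
Finally,
$$
(0.002665-0.0002\kappa)\det\mathsf A-U\ge(0.073-1.17\kappa+5\kappa^2)+\kappa^3+(0.35-0.0432\kappa)\kappa^4.
$$
The right side is positive, since $1.17^2<20\cdot0.073$ and $\kappa\le3.5$. ∎

For $K\ge84$, (2.3) gives
$$
\lambda_\alpha(m,k)\le1/42\qquad\text{for all }\alpha.\tag{4.6}
$$
With (2.4), (4.1) and Lemma 4.2, this yields $\lambda_*\le\frac12\sqrt{0.00274}<\pi/120$.

For the lower bound take $m=1$ and $k=0$. Formula (4.3) still holds, with $\chi=0$ and $G_0=0$. Let $f=14Y_1-5Y_2+Y_3$. Then $A_0=2880$, $b_1=76/15$ and $b_2=-367/280$. Choose $(G_1,G_2)$ proportional to $(b_1/4,b_2/6)$ with $4G_1^2+6G_2^2=A_0$, and let the other $G_n$ vanish. This gives
$$
\lambda_*^2\ge\frac{b_1^2/4+b_2^2/6}{4A_0}>\frac{6.7}{11520}>0.0241^2.\tag{4.7}
$$

## 5. The effect of slip

Let $\alpha<\infty$, $m\ge0$ and $k>0$. We have the $E_\alpha$-orthogonal decomposition $X=X^0\oplus\mathcal S$. The space $\mathcal S$ consists of the tangent modes that solve the homogeneous Stokes system. It has dimension two and is parametrized by the tangential boundary values. We estimate the two blocks of $M$ that involve $\mathcal S$.

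### 5.1. The mixed block

Let $w^j$ be an $E$-orthonormal basis of $X^0$ consisting of eigenfunctions of $M$, with eigenvalues $\mu_j$. Let $v^1,v^2$ be a $|\cdot|_\Gamma$-orthonormal basis of $\mathcal S$.

**Lemma 5.1.** $\displaystyle\sum_{i,j}|M(w^j,v^i)|^2\le\tfrac32h+\tfrac1{32}\Upsilon'$.

*Proof.* Write $w=w^j$ and $\mu=\mu_j$. For some pressure $p$,
$$
-\mu\Delta w+\nabla p=-2r(w_ze_r+w_re_z).\tag{5.1}
$$
If $\mu=0$, then $M(w,\cdot)=0$ on $X$. Otherwise $w$ is smooth up to the wall, and $\partial_rw_r=0$ there. Green's formula gives $M(w,v)=-\mu\langle\partial_rw,v\rangle_\Gamma$ for $v\in\mathcal S$. Hence
$$\sum_i|M(w,v^i)|^2=\mu^2|\partial_rw|_\Gamma^2.$$

We compute the right side by a Rellich identity. Let $\dot w=\nabla_h\chi+i\nabla_h^\perp\dot\psi$ be the horizontal field with the same $\chi$ and $G_0$ as $w$, and with $G_n=0$ for $n\ge1$. It vanishes on the wall. Both $\dot w$ and $r\partial_rw$ have divergence $\operatorname{div}_hw_h$, so $r\partial_rw-\dot w$ is tangent and divergence free.

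Integration by parts and (4.3) give
$$
\operatorname{Re}\langle-\Delta w,r\partial_rw\rangle=-\tfrac12|\partial_rw|_\Gamma^2-K\|w\|^2,
$$
$$
\operatorname{Re}M(w,r\partial_rw)=-\tfrac32\mu,\qquad \operatorname{Re}M(w,\dot w)=\tfrac k2J(f).
$$
Testing (5.1) with $r\partial_rw-\dot w$ therefore yields
$$
\mu|\partial_rw|_\Gamma^2=3\mu+kJ(f)-2\mu V,
$$
where
$$
V=K\|w\|^2+\operatorname{Re}\langle-\Delta w,\dot w\rangle=KN(f)+K\big(\|w_h\|^2+\operatorname{Re}\langle w_h,\dot w\rangle\big).
$$
The last bracket is at least $2\|\nabla_h\chi\|^2-\frac14\|\nabla_h\dot\psi\|^2$. This is nonnegative by (4.4), since $\|\nabla_h\dot\psi\|^2=K|F_0|^2/(4t_1)$, which vanishes if $m=0$. So $V\ge KN(f)$.

Since the $x_n$ are real, $J=\frac12\sum\operatorname{Im}\big(F_n\overline{(a_n+x_nF_n)}\big)$. Cauchy–Schwarz and Young's inequality now give
$$
\mu^2|\partial_rw|^2_\Gamma\le3\mu^2+\mu kJ-2\mu^2KN\le3\mu^2+\frac1{32}\sum_n\frac{|(a_n+x_nF_n)(f)|^2}{N_n}.
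$$
Sum over $j$, using $\sum\mu_j^2=h/2$, Bessel's inequality and $E\ge A_0$. ∎

### 5.2. The Stokes block

**Lemma 5.2.** On $\mathcal S$, the eigenvalues of $M$ relative to $|\cdot|_\Gamma^2$ are $\pm\omega$, with $|\omega|\le2/21$.

*Proof.* Write modes as $(-iR,\Theta,Z)$. Let $(R_1,\Theta_1,Z_1)$ and $(R_2,\Theta_2,Z_2)$ be the elements of $\mathcal S$ with $(\Theta,Z)(1)=(1,0)$ and $(0,1)$. These functions are real. The eigenvalues are therefore $\pm\omega$, where
$$\omega=\langle rR_1,Z_2\rangle-\langle rR_2,Z_1\rangle.$$
If $m=0$, the first element is a pure swirl and $\omega=0$. Assume $m\ge1$.

*Step 1: a formula for $\omega$.* Let $g=I_m(kr)/I_m(k)$, where $I_m$ is the modified Bessel function. Put $y=g'(1)$ and $p=\|g\|^2$. Three Stokes solutions $(R,\Theta,Z)$ are
$$
(g',\,mg/r,\,kg),\qquad(mg/r,\,g',\,0),\qquad(krg,\,0,\,rg'+2g).
$$
Multiply $r(rg')'=(m^2+Kr^2)g$ by $g'$, $r^2g'$ and $rg$, and integrate over $(0,1)$. Together with $\langle rg',g\rangle=1-p$, this gives
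$$
y^2=m^2+K-Kp,\qquad\|rg'\|^2=(m^2-K)p+2K\|rg\|^2,
$$
$$
3K\|rg\|^2=2y-2+(2-2m^2+K)p.
$$
On the three solutions, the alternating form $\Lambda=\langle rR,\tilde Z\rangle-\langle r\tilde R,Z\rangle$ thus has entries
$$
\Lambda_{12}=-mkp,\qquad\Lambda_{23}=m(1+p),\qquad\Lambda_{13}=\tfrac13\big[(m^2-2K-4)p+2y+4\big].
$$
The determinant of their boundary values is $K[2-p(y+2)]$. Step 2 shows that it is positive, so $\mathcal S$ is the kernel of $R(1)$ in their span.

On that kernel $\Lambda=\omega\,\Theta(1)\wedge Z(1)$. Taking the wedge product with $R(1)$, we see that $\omega$ times the determinant equals $y\Lambda_{23}-m\Lambda_{13}+k\Lambda_{12}$. That is,
$$
\omega=\frac m3\cdot\frac{y-4+p(3y+4-m^2-K)}{K[2-p(y+2)]}.\tag{5.2}
$$

*Step 2: the bound.* Put $\varrho_\nu=kI_{\nu+1}(k)/I_\nu(k)$. The Bessel recurrence reads $K=\varrho_\nu(2\nu+2+\varrho_{\nu+1})$. We also have $0\le\varrho_\nu-\varrho_{\nu+1}\le1$. The left inequality follows from Lommel's integral
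$$(I_\nu^2-I_{\nu-1}I_{\nu+1})(k)=2\int_0^1I_\nu(kr)^2r\,dr.$$
The right one holds because
$$\nu+\varrho_\nu=\min_{\phi(1)=1}\int_0^1\big(\phi'^2+(\nu^2r^{-2}+K)\phi^2\big)r\,dr$$
increases with $\nu$.

Set
$$
s=m+1,\quad x=\varrho_{m+1},\quad d=x-\varrho_{m+2}\in[0,1],\quad a=2s+x,\quad\eta=\frac{a(2-d)}{a+2-d}.
$$
Then $K=x(a+2-d)$, $y=m+K/a$ and $p=(4s+dx)/a^2$. Substitution in (5.2) gives $\omega=-mW/(3H)$, where
$$
H=a^3[2-p(y+2)]=2a^3-(4s+dx)\big((m+2)a+K\big),
$$
$$
W=2sm+m(4-m)\eta+\big[4-m+(2m-1)d\big]x-(1-d)x^2.
$$
Using $dx\le x$ and $K\le x(a+2)$, we get
$$
H\ge8ms^2+2s(5m-2)x+(5m+2)x^2>0.
$$

For $m\ge4$, the first two terms of $W$ sum to a number in $[0,2s^2]$, since $0<\eta<2$. For $m\le3$, concavity gives $\eta\le\frac{2a}{a+2}\le\frac{2s}{m+2}+\frac x{(m+2)^2}$. Their sum is then positive and at most $\frac{12sm}{m+2}+\frac x3\le2s^2+\frac x3$. In both cases
$$|W|\le2s^2+\big(m+\tfrac{10}3\big)x+x^2.$$
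Consequently
$$
2H-7m|W|\ge2ms^2+\big(13m^2-\tfrac{34}3m-8\big)x+(3m+4)x^2.
$$
For $m\ge2$ all coefficients are positive. For $m=1$ the right side is $8-\frac{19}3x+7x^2>0$. Hence $|\omega|\le2/21$. ∎

### 5.3. Proof of Theorem 2

The bounds on $\lambda_*$ were proved in §4.3. By (2.4), it suffices to prove (1.2) for each mode. For $K\ge84$ it follows from (4.6), since $1/42<\lambda_*$.

Let $0<K\le84$. By the min–max principle, the $j$-th positive eigenvalue of $M$ on $(X,E_\alpha)$ is at least the $j$-th positive eigenvalue on $(X^0,E)$. Both spectra are symmetric. So the increase in the square of the top eigenvalue is at most half the increase in the squared Hilbert–Schmidt norm.

Since $E_\alpha\ge\alpha|\cdot|_\Gamma^2$ on $\mathcal S$, Lemmas 5.1 and 5.2 give
$$
\lambda_\alpha(m,k)^2-\lambda_\infty(m,k)^2\le\ell\big(\tfrac32h+\tfrac1{32}\Upsilon'\big)+(2\ell/21)^2.
$$
By Lemmas 4.1 and 4.2 and by (4.7),
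$$
\tfrac32h+\tfrac1{32}\Upsilon'<\tfrac32(0.00274)+\tfrac{0.017}{32}<0.004642<8(0.0241)^2<8\lambda_*^2.
$$
As $\lambda_\infty(m,k)\le\lambda_*$, this proves (1.2). The proofs of Theorems 2 and 1 are complete. ∎
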